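\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\MA}{\mathcal M(A)}
\newcommand{\LUC}{\operatorname{LUC}}
\newcommand{\RUC}{\operatorname{RUC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hJ}{\widehat J}
\newcommand{\ot}{\otimes}
\let\phi\varphi
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Kister's theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
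We prove that every multiplier of $C_0(\G)$ is left uniformly continuous if and only if the locally compact quantum group $\G$ is compact or discrete. This answers a question of Runde. No regularity, coamenability or countability is assumed. For every other $\G$, the quotient $\mathcal M(C_0(\G))/\LUC(\G)$ contains an isometric copy of $\ell^\infty/c_0$. It follows also that $\LUC(\G)=L^\infty(\G)$ only for discrete $\G$.
\end{abstract}

\maketitle

\section{Introduction}

A bounded continuous function on a compact or on a discrete group is uniformly continuous. Kister \cite{kister} showed that no other locally compact group has this property; see also \cite{baker-butcher}. Indeed, a non-discrete group carries arbitrarily narrow bump functions. If it is also non-compact, they can be translated far apart and added.

For a locally compact quantum group $\G$ in the sense of Kustermans and Vaes \cite{kv,kv-vn}, bounded continuous functions are replaced by the multiplier algebra $\mathcal M(C_0(\G))$. Runde \cite{runde} introduced the space $\LUC(\G)$ of left uniformly continuous elements, which for group duals is the space studied by Granirer \cite{granirer}, and proved that
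$$
C_0(\G)\subset \LUC(\G)\subset \mathcal M(C_0(\G)).
$$
He asked whether equality on the right forces $\G$ to be compact or discrete, and called the question ``intriguing (and probably very hard)''.

The classical proof does not carry over. A quantum group may have no points to translate by, and convolution with a state need not preserve the height of a bump. One has thus to exclude a non-discrete quantum group which looks discrete near infinity. Moreover, the natural compactness argument for convolution uses regularity in the sense of Baaj and Skandalis \cite{bs}, and quantum groups need not even be semi-regular \cite{bsv}.

In this paper we answer Runde's question affirmatively, for all locally compact quantum groups (Theorem \ref{main}). In place of bump functions we use sequences of normal functionals which escape to infinity and are asymptotically annihilated by every convolution. Such a sequence, unless it tends to zero, produces many multipliers which are not uniformly continuous (Section \ref{sec-corners}). The task is to find one.

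The first tool is a one-sided compactness theorem (Section \ref{sec-conv}). Let $P$ be the operator implementing the scaling group. Convolution on the right is compact on vectors whose $P$-spectrum is bounded above, and convolution on the left is compact on vectors whose $P$-spectrum is bounded away from zero. The unitary antipode exchanges the two sides, so for our purpose these two halves replace regularity.

This settles every case but one: that in which $L^\infty(\G)$, cut down to a neighbourhood of infinity, is a product of matrix algebras. These may be corners of infinite-dimensional factors, so discreteness does not follow yet. We show in Section \ref{sec-tame} that in this case the adjoint action of the dual cannot bring states back from infinity. This forces the modular group to coincide with the scaling group, and then $\G$ is discrete.

Several neighbouring results are known. Runde \cite{runde-duals} characterized discrete quantum groups as those for which $C_0(\G)$ is an ideal in its bidual. Kalantar \cite{kalantar} proved that a regular $\G$ is discrete if $L^\infty(\G)$ contains a non-zero compact operator. Hu, Neufang and Ruan \cite{hnr} showed that $\LUC(\G)$ is a $C^*$-algebra for semi-regular $\G$. For compact quantum groups, Chirvasitu \cite{chirvasitu} studied the continuity of actions on multiplier algebras, and Krajczok and So\l tan \cite{ks} excluded summands $B(\ell^2)$ of $L^\infty(\G)$. Like the latter authors, we exploit the fact that the modular and scaling groups are inner on such a summand.

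\section{Definitions and notations}\label{sec-defs}

Scalar products are linear in the first variable, and $\omega_{\xi,\eta}(x)=\langle x\xi,\eta\rangle$, $\omega_\xi=\omega_{\xi,\xi}$. For a functional $\omega$ we set $\bar\omega(x)=\overline{\omega(x^*)}$. The closed linear span of a set $X$ is $[X]$. Tensor products are minimal for $C^*$-algebras and spatial for von Neumann algebras.

\begin{notations}
All the facts recalled here are from \cite{kv,kv-vn}. Let $\G$ be a locally compact quantum group. We write $M=L^\infty(\G)$, $A=C_0(\G)$, and regard the multiplier algebra $\MA$ as a subalgebra of $M$. The comultiplication $\Delta$ makes $M_*$ a Banach algebra, with $\omega*\omega'=(\omega\ot\omega')\Delta$. Let $\phi$ be the left Haar weight, $\Lambda:\mathfrak N_\phi\to H$ its GNS map, $J$ its modular conjugation and $\sigma$ its modular group. The multiplicative unitary $W\in\mathcal M(A\ot\mathcal K(H))$ is given by
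\begin{equation}\label{def-W}
(\omega\ot\id)(W^*)\Lambda(x)=\Lambda\big((\omega\ot\id)\Delta(x)\big),\qquad x\in\mathfrak N_\phi,\ \omega\in M_*.
\end{equation}
It satisfies $\Delta(x)=W^*(1\ot x)W$ and $(\Delta\ot\id)(W)=W_{13}W_{23}$. Its slices $(\id\ot\omega)(W)$ are dense in $A$, and $[\Delta(A)(1\ot A)]=A\ot A$. If $\Delta(x)=1\ot x$, then $x$ is a scalar.

Left invariance of $\phi$ holds on the whole of $M_+$ \cite[Section 3]{kv-vn}. In particular,
\begin{equation}\label{faithful}
(\theta\ot\id)\Delta(x)\ne0\qquad\text{for all non-zero }x\in M_+,\ \theta\in M_*^+.
\end{equation}

The scaling group is $\tau_t(x)=P^{it}xP^{-it}$ and the unitary antipode is $R(x)=\hJ x^*\hJ$. Here $P$ is positive and injective, $P^{it}\ot P^{it}$ commutes with $W$, and $\hJ P\hJ=P^{-1}$. The manageability of $W$ is the identity
\begin{equation}\label{manageable}
\langle W(\xi\ot\zeta),\eta\ot u\rangle=\langle W^*(\hJ\eta\ot P^{-1/2}\zeta),\,\hJ\xi\ot P^{1/2}u\rangle
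\end{equation}
for $\xi,\eta\in H$, $\zeta\in D(P^{-1/2})$, $u\in D(P^{1/2})$. The groups $\sigma$ and $\tau$ commute, restrict to point-norm continuous groups on $A$, and satisfy
\begin{equation}\label{sigma-tau}
\Delta\sigma_t=(\tau_t\ot\sigma_t)\Delta,\qquad \Delta\tau_t=(\tau_t\ot\tau_t)\Delta.
\end{equation}
The map $R$ preserves $A$, commutes with $\tau$ and reverses the comultiplication. The right Haar weight $\psi=\phi\circ R$ has the modular group $R\sigma_{-t}R$. Elements of finite $\phi$-weight are norm dense in $A_+$, and so are those of finite $\psi$-weight.

$\G$ is compact if $1\in A$, which is equivalent to $\phi(1)<\infty$. It is discrete if its dual is compact. The dual Haar weight $\widehat\phi$ is constructed so that $(\omega\ot\id)(W)\in\mathfrak N_{\widehat\phi}$ whenever $|\omega(x^*)|\le C\|\Lambda(x)\|$ for some $C$ and all $x\in\mathfrak N_\phi$.
\end{notations}

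\begin{definition}[\cite{runde}]
The spaces of left and right uniformly continuous elements are
\begin{align*}
\LUC(\G)&=[(\omega\ot\id)\Delta(x):x\in M,\ \omega\in M_*],\\
\RUC(\G)&=[(\id\ot\omega)\Delta(x):x\in M,\ \omega\in M_*].
\end{align*}
\end{definition}

Both spaces lie between $A$ and $\MA$ \cite{runde}, and $R$ exchanges them. With our choice of $W$ it is more convenient to work with $\RUC(\G)$.

Let $\nu\in A^*_+$, extended strictly to $\MA$, and let $\omega\in M_*^+$. We set
$$
(\nu*\omega)(x)=\nu\big((\id\ot\omega)\Delta(x)\big)=(\nu\ot\omega)\big(W^*(1\ot x)W\big),\qquad x\in M.
$$
Passing to the GNS representation of $\nu$ in the first leg of $W$, one sees that $\nu*\omega$ is normal.

\begin{definition}
A bounded sequence $(\rho_n)$ in $M_*$ is called
\begin{enumerate}
\item {\it escaping} if $\|\rho_n(a\,\cdot)\|\to0$ and $\|\rho_n(\cdot\,a)\|\to0$ for every $a\in A$;
\item {\it rough} if $\|\rho_n*\omega\|\to0$ for every $\omega\in M_*$.
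\end{enumerate}
We call $\G$ {\it tame} if every escaping rough sequence tends to zero in norm.
\end{definition}

A rough sequence tends to zero at every element of $\RUC(\G)$.

\section{Corners and multipliers}\label{sec-corners}

The next lemma is a substitute for the open $\sigma$-compact subgroups of a locally compact group. If $A$ is separable, one can take $p=1$ in it.

\begin{lemma}\label{gauge}
Let countable sets $S\subset A$ and $S'\subset M_*$ be given. There exists $e\in A$, with $0\le e\le1$ and $R(e)=e$, whose support projection $p$ has the following properties:
\begin{enumerate}
\item $p\in\MA$, and $p$ is invariant under $\sigma$ and $\tau$;
\item $e$ is strictly positive in $pAp$;
\item $S\subset pAp$, and $\rho=\rho(p\cdot p)$ for all $\rho\in S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\rho\in M_*$ is a norm limit of functionals $\rho(a\cdot a)$ with $a\in A$. After enlarging $S$ we can therefore forget about $S'$, and assume that $S$ contains a non-zero element.

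Let $B_1=C^*(S)$. Since $[\Delta(A)(1\ot A)]=A\ot A$, we can choose inductively separable $C^*$-subalgebras $B_{n+1}\subset A$ which contain $R(B_n)$, $\sigma_t(B_n)$ and $\tau_t(B_n)$ for all $t$, and satisfy
$$
\Delta(B_n)(1\ot B_n)\subset B_{n+1}\ot B_{n+1},\qquad B_n\ot B_n\subset[\Delta(B_{n+1})(1\ot B_{n+1})].
$$
The closure $B$ of $\bigcup B_n$ is invariant under $R,\sigma,\tau$, and $[\Delta(B)(1\ot B)]=B\ot B$. Take a strictly positive contraction $e_0\in B$ and set $e=(e_0+R(e_0))/2$. Its support $p$ is the unit of the weak closure of $B$. This gives (3) and the invariance of $p$.

The operator $\Delta(p)(1\ot p)$ lies in the weak closure of $B\ot B$, and $\Delta(p)$ is a left unit for $B\ot B$. Hence
$$
\Delta(p)(1\ot p)=\Delta(p)(p\ot p)=p\ot p.
$$
Fix a normal state $\omega$ with $\omega(p)=1$. Then $p=(\id\ot\omega)\Delta(p)\in\MA$. Moreover $\omega(\cdot\,e^{1/n})\to\omega$ in norm, so $(\id\ot\omega)\Delta(B)\subset B$.

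Let $\nu$ be a state of $A$ with $\nu(e)=0$. It vanishes on $B$, and hence so does the normal state $\nu*\omega$. Thus $\nu(p)=(\nu*\omega)(p)=0$, which proves (2).
\end{proof}

\begin{notations}
An element $e$ as in Lemma \ref{gauge}, for some $S$ and $S'$, will be called a {\it gauge}. Once a gauge is chosen, $p$ denotes its support and $q_k=1_{(0,1/k]}(e)$. The projections $q_k$ decrease to $0$. By (2) we have $Ap=[Ae]$, so that
\begin{equation}\label{aq}
\|aq_k\|\to0\qquad\text{for every }a\in A.
\end{equation}
For the same reason, if $(\xi_k)$ is a bounded sequence in $pH$ and $\|e\xi_k\|\to0$, then $\|a\xi_k\|\to0$ for every $a\in A$.
\end{notations}

\begin{lemma}\label{finite-weight}
Let $r\in M$ be a $\sigma$-invariant projection. If $rar\ge r$ for some $a\in A_+$, then $\phi(r)<\infty$. The same holds for $\psi$ and its modular group.
\end{lemma}

\begin{proof}
Take $b\in A_+$ with $\phi(b)<\infty$ and $\|a-b\|\le1/2$. Then $r\le2rbr$, and $\phi(rbr)\le\phi(b)$ because $r$ is in the centralizer of $\phi$. The proof for $\psi$ is the same.
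\end{proof}

\begin{corollary}\label{noncompact}
If $\G$ is not compact, there is a gauge for which all $q_k$ are non-zero.
\end{corollary}

\begin{proof}
Since $\phi(1)=\infty$, there are positive contractions $a_n\in A$ with $\phi(a_n)\to\infty$. Choose a gauge with $a_n\in pAp$ for all $n$; then $\phi(p)=\infty$. If $q_k=0$, then $ke\ge p$, in contradiction with Lemma \ref{finite-weight}.
\end{proof}

We can now carry out the summation of bumps from the classical proof.

\begin{proposition}\label{hump}
If $\G$ is not tame, then $\MA/\RUC(\G)$ contains an isometric copy of $\ell^\infty/c_0$.
\end{proposition}

\begin{proof}
There is an escaping rough sequence with $\|\rho_n\|=1$. Choose a gauge with $\rho_n=\rho_n(p\cdot p)$ for all $n$, and set $f_j(s)=\min(1,\max(0,2js-1))$. The elements $f_j(e)\in A$ increase to $p$.

For fixed $j$, the norms of $\rho_n(f_j(e)\,\cdot)$ and $\rho_n(\cdot\,f_j(e))$ tend to zero with $n$. For fixed $n$, we have $\rho_n(f_l(e)\cdot f_l(e))\to\rho_n$ in norm as $l\to\infty$. After passing to a subsequence of $(\rho_n)$, we find therefore integers with $j_n<l_n$ and $2l_n<j_{n+1}$ such that
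\begin{equation}\label{annuli}
\|\rho_n-\rho_n(g_n\cdot g_n)\|\to0,\qquad\text{where } g_n=f_{l_n}(e)-f_{j_n}(e).
\end{equation}
The $g_n$ are mutually orthogonal, and $0\le g_n\le q_{j_n}$. By Kaplansky's theorem there are contractions $a_n\in A$ with $\rho_n(a_n)\to1$. For $t\in\ell^\infty$ set
$$
x_t=\sum_n t_n\,g_na_ng_n.
$$
The tail of this series starting at $N$ has norm at most $\sup_{n\ge N}|t_n|$ and lies in $q_{j_N}Mq_{j_N}$. By \eqref{aq} the series converges strictly, so $x_t\in\MA$. Since $A\subset\RUC(\G)$, the distance from $x_t$ to $\RUC(\G)$ is at most $\limsup|t_n|$.

On the other hand, $g_nx_tg_n=t_ng_n^2a_ng_n^2$, and \eqref{annuli} gives $\rho_n(x_t)-t_n\to0$. As $\rho_n\to0$ pointwise on $\RUC(\G)$, the distance equals $\limsup|t_n|$.
\end{proof}

\section{Convolution and the scaling operator}\label{sec-conv}

The use of manageability to obtain Hilbert--Schmidt operators goes back to Woronowicz \cite{woronowicz}. In our situation it gives compactness on a half of the spectrum of $P$.

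\begin{theorem}\label{compact}
Let $\eta\in H$, $\omega\in M_*$ and $r>0$. Then
\begin{enumerate}
\item the map $\xi\mapsto\omega_{\xi,\eta}*\omega$ is compact from $1_{(0,r]}(P)H$ to $M_*$;
\item the map $\xi\mapsto\omega*\omega_{\xi,\eta}$ is compact from $1_{[r,\infty)}(P)H$ to $M_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $(\xi_m)$ be a weakly null sequence in the unit ball of $1_{(0,r]}(P)H$. We show first that for every $\zeta\in H$
\begin{equation}\label{HS}
\sup_{\|u\|\le1}|\langle W(\xi_m\ot\zeta),\eta\ot u\rangle|\to0.
\end{equation}
By density we can assume here that $\eta,\zeta\in1_{[1/s,s]}(P)H$ for some $s\ge1$. The vector $W(\xi_m\ot\zeta)$ lies then in the spectral subspace of $P\ot P$ for $(0,rs]$. The scalar product in \eqref{HS} is thus unchanged if $u$ is replaced by $u'=1_{(0,rs^2]}(P)u$. By \eqref{manageable} it equals
$$
\langle\Theta,\hJ\xi_m\ot P^{1/2}u'\rangle,\qquad\text{where }\Theta=W^*(\hJ\eta\ot P^{-1/2}\zeta).
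$$
We have $\|P^{1/2}u'\|\le s\sqrt r$, and $\hJ\xi_m\to0$ weakly. Approximating the fixed vector $\Theta$ by finite sums of elementary tensors, we obtain \eqref{HS}.

The map in (1) depends norm continuously on $\omega$. Since $M$ is in standard form, we can assume that $\bar\omega=\omega_{\alpha,\alpha'}$ with $\alpha=J\Lambda(b)$, $b\in\mathfrak N_\phi$. Set $\zeta=Jb^*J\alpha'$. From $yJ\Lambda(b)=JbJ\Lambda(y)$ we get $\bar\omega(y)=\langle\Lambda(y),\zeta\rangle$ for $y\in\mathfrak N_\phi$.

Given $\varepsilon>0$, choose $a\in\mathfrak N_\phi$ with $\|\Delta(1-a)(\eta\ot\alpha)\|\,\|\alpha'\|\le\varepsilon$. Let $x\in M$ be a contraction. The complex conjugate of $(\omega_{\xi_m,\eta}*\omega)(x^*)$ is $\langle\Delta(x)(\eta\ot\alpha),\xi_m\ot\alpha'\rangle$. It differs by at most $\varepsilon$ from
$$
\bar\omega\big((\omega_{\eta,\xi_m}\ot\id)\Delta(xa)\big)=\langle\eta\ot\Lambda(xa),W(\xi_m\ot\zeta)\rangle,
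$$
where we used \eqref{def-W}. As $\|\Lambda(xa)\|\le\|\Lambda(a)\|$, it follows from \eqref{HS} that $\limsup\|\omega_{\xi_m,\eta}*\omega\|\le\varepsilon$. This proves (1).

(2) The map $\theta\mapsto\theta^\dagger=\bar\theta\circ R$ is an antilinear isometry of $M_*$ which reverses products, and
\begin{equation}\label{dagger}
(\omega_{\xi,\eta})^\dagger=\omega_{\hJ\xi,\hJ\eta}.
\end{equation}
Since $\hJ P\hJ=P^{-1}$, the statement follows from (1).
\end{proof}

\begin{remark}
If \eqref{HS} held without the spectral restriction on $\xi_m$, all slices $(\id\ot\omega_{\zeta,\eta})(\Sigma W)$ would be compact, $\Sigma$ being the flip. These are the operators which appear in the definition of regularity \cite{bs}.
\end{remark}

The next statement is obvious when $M_*$ is separable.

\begin{corollary}\label{diagonal}
Let $(\rho_{k,m})$ be a bounded double sequence in $M_*$ such that $(\rho_{k,m})_m$ is rough for each $k$. Then there are indices $m(k)$ for which $(\rho_{k,m(k)})_k$ is rough.
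\end{corollary}

\begin{proof}
Fix a non-zero $\zeta\in H$. By Theorem \ref{compact}(2), each map $\xi\mapsto\rho_{k,m}*\omega_{\xi,\zeta}$ is a pointwise limit of a sequence of compact operators on $H$. There is therefore a separable closed subspace $H_0$ such that all these maps vanish on $H_0^\perp$. Let $(\xi_j)$ be dense in $H_0$. Choose $m(k)$ so that $\rho_k=\rho_{k,m(k)}$ satisfies $\|\rho_k*\omega_{\xi_j,\zeta}\|\le1/k$ for $j\le k$.

The set $I=\{\omega\in M_*:\|\rho_k*\omega\|\to0\}$ is a closed right ideal, and it contains $\omega_{\xi,\zeta}$ for all $\xi\in H$. If $x\in M$ annihilates $I$, then
$$
\langle\Delta(x)(\xi\ot\alpha),\zeta\ot\alpha'\rangle=0\qquad\text{for all }\xi,\alpha,\alpha'\in H.
$$
Hence $\Delta(x^*)$ vanishes on $\zeta\ot H$, that is, $(\omega_\zeta\ot\id)\Delta(xx^*)=0$. By \eqref{faithful}, $x=0$. Thus $I=M_*$.
\end{proof}

\section{Tame quantum groups}\label{sec-tame}

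\begin{theorem}\label{tame}
A tame locally compact quantum group is compact or discrete.
\end{theorem}

The proof occupies this section. Throughout it, $\G$ is tame and not compact.

\subsection{The structure at infinity}

\begin{lemma}\label{cutoff}
Let $g:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set $E_N=g(N^{-1}\log P)$. Then $\|E_Na-aE_N\|\to0$ as $N\to\infty$, for every $a\in A$.
\end{lemma}

\begin{proof}
By density we can assume that $\|\tau_t(a)-a\|\le C|t|$ for all $t$. Write $g'(s)=\int\gamma(t)\exp(its)\,dt$ with a Schwartz function $\gamma$, so that
$$
g(s)=g(0)+\int\gamma(t)\,\frac{\exp(its)-1}{it}\,dt.
$$
Since $\|P^{it/N}a-aP^{it/N}\|\le C|t|/N$, the sesquilinear form of $E_Na-aE_N$ on $D(\log P)$ is bounded by $C\|\gamma\|_1/N$.
\end{proof}

\begin{proposition}\label{atomic}
For every gauge there is $k$ such that $q_kMq_k$ is a (possibly empty) product of matrix algebras.
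\end{proposition}

\begin{proof}
Suppose that this fails for a gauge $e$, and fix $k$. The algebra $q_kMq_k$ has either a non-zero diffuse summand or an infinite-dimensional type I factor as a summand. In both cases it contains partial isometries $u_m$ which have a common non-zero initial projection and tend weakly to zero. Indeed, in the first case take the powers of a unitary, in a $\sigma$-finite diffuse corner, which is uniformly distributed with respect to a faithful normal state. In the second case take matrix units from one column.

Let $\eta$ be a unit vector in the common initial space, and $\eta_m=u_m\eta$. Then $\eta,\eta_m\in q_kH$, $\eta_m\to0$ weakly, and $\|\omega_{\eta_m,\eta}\|\ge\omega_{\eta_m,\eta}(u_m^*)=1$. Choose $N$ with $\|E_Ne-eE_N\|\le1/k$, and set
$$
\eta_m^-=E_N\eta_m,\qquad\eta_m^+=(1-E_N)\eta_m.
$$
These vectors lie in $pH$, since $p$ is $\tau$-invariant, and $\|e\eta_m^\pm\|\le2/k$. After passing to a subsequence, for one of the two signs we have $\|\omega_{\eta_m^\pm,\eta}\|\ge1/2$ for all $m$.

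If this sign is minus, set $\xi_{k,m}=\eta_m^-$ and $\zeta_k=\eta$. If it is plus, set $\xi_{k,m}=\hJ\eta_m^+$ and $\zeta_k=\hJ\eta$. Note that $\hJ$ commutes with $e$ and $p$, since $R(e)=e$, and that it inverts $P$. In either case, using \eqref{dagger}, we have obtained vectors in the unit ball of $pH$ with
$$
\|e\xi_{k,m}\|\le2/k,\qquad\|e\zeta_k\|\le1/k,\qquad\|\omega_{\xi_{k,m},\zeta_k}\|\ge1/2.
$$
Moreover, for fixed $k$ the sequence $(\xi_{k,m})_m$ is weakly null and lies in $1_{(0,\exp N]}(P)H$.

By Theorem \ref{compact}(1), $(\omega_{\xi_{k,m},\zeta_k})_m$ is rough for each $k$. By Corollary \ref{diagonal}, so is some sequence $\rho_k=\omega_{\xi_{k,m(k)},\zeta_k}$. It is escaping, because $\|a\xi_{k,m(k)}\|\to0$ and $\|a\zeta_k\|\to0$ for all $a\in A$. Since $\|\rho_k\|\ge1/2$, this contradicts tameness.
\end{proof}

\begin{corollary}\label{pure}
There are normal surjective $*$-homomorphisms $\pi_j:M\to B(K_j)$ and unit vectors $\xi_j\in K_j$ such that $\|\pi_j(a)\xi_j\|\to0$ for every $a\in A$.
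\end{corollary}

\begin{proof}
Take the gauge of Corollary \ref{noncompact}. By Proposition \ref{atomic}, every $q_j$ dominates a minimal projection $p_j$ of $M$. Its central support defines a summand $B(K_j)$ of $M$. Let $\pi_j$ be the projection onto this summand, let $\xi_j$ span the range of $\pi_j(p_j)$, and apply \eqref{aq}.
\end{proof}

\begin{corollary}\label{dominated}
Let $z$ be a central projection such that $zM$ is a type I factor. Then $z\le a_0$ for some $a_0\in A_+$, and both $\phi(z)$ and $\psi(z)$ are finite.
\end{corollary}

\begin{proof}
Take positive contractions $a_n\in A$ with $\phi(za_n)\to\phi(z)$, and a gauge with all $a_n\in pAp$. Then $\phi(zp)=\phi(z)$.

Let $k$ be as in Proposition \ref{atomic}. The algebra $zq_kMq_k$ is zero or a factor, and it is a summand of $q_kMq_k$. It is thus finite-dimensional. The projections $zq_l$ decrease to zero, so $zq_l=0$ for some $l$, which means that $zp\le l\,ze$. By Lemma \ref{finite-weight}, $\phi(zp)<\infty$. Consequently $\phi(z)<\infty$ and $\phi(z-zp)=0$, so $z=zp\le le$. Lemma \ref{finite-weight} gives now $\psi(z)<\infty$ as well.
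\end{proof}

We fix the representations $\pi_j$ and the vectors $\xi_j$ of Corollary \ref{pure}, and set $U_j=(\pi_j\ot\id)(W)$. We let $z$ be the support of $\pi_1$, and take $a_0\ge z$ from Corollary \ref{dominated}.

\subsection{The adjoint action}

\begin{proposition}\label{stays-far}
For all $a\in A$ and $v\in H$,
$$
\|(\pi_j(a)\ot1)\,U_j(\xi_j\ot v)\|\to0\qquad\text{as }j\to\infty.
$$
\end{proposition}

\begin{proof}
Let $\|v\|=1$, and set $\Psi(x)=(\id\ot\omega_v)(W^*(x\ot1)W)$ for $x\in M$. We have to prove that the states $\nu_j=\omega_{\xi_j}\circ\pi_j\circ\Psi$ tend to zero pointwise on $A$. Let $\nu\in A^*_+$ be a weak$^*$ cluster point of their restrictions.

For $\omega\in M_*^+$ put $b_\omega=(\id\ot\omega)\Delta(z)$. This is a positive multiplier of $A$, dominated by $(\id\ot\omega)\Delta(a_0)\in A$. Hence $b_\omega\in A$.

Since $z$ is central, $z\ot1$ commutes with $W$. Applying $\Delta\ot\id$, we see that $\Delta(z)_{12}$ commutes with $W_{13}W_{23}$, that is,
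$$
W_{13}^*\,\Delta(z)_{12}\,W_{13}=W_{23}\,\Delta(z)_{12}\,W_{23}^*.
$$
Apply $\id\ot\omega\ot\omega_v$ to this equality. We get
$$
\Psi(b_\omega)=b_{\omega'},\qquad\text{where }\omega'(x)=(\omega\ot\omega_v)\big(W(x\ot1)W^*\big).
$$
In particular $\Psi(b_\omega)\in A$, so $\nu_j(b_\omega)\to0$ by Corollary \ref{pure}. Thus $\nu(b_\omega)=0$ for all $\omega\in M_*^+$.

Fix a normal state $\omega_0$ and set $\theta=\nu*\omega_0\in M_*^+$. By coassociativity, $(\theta*\omega)(z)=\nu(b_{\omega_0*\omega})=0$ for all $\omega\in M_*^+$. This means that $(\theta\ot\id)\Delta(z)=0$, and $\theta=0$ by \eqref{faithful}. Finally, $\|\nu\|=\theta(1)=0$.
\end{proof}

\subsection{The modular group}

Set $\beta_t=\sigma_t\tau_{-t}$. It is well known that $\beta$ is a group of right translations, associated with the modular element of the dual. The next lemma, in which tameness plays no role, records what we need of this.

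\begin{lemma}\label{translation}
There is a strongly continuous unitary group $(d_t)$ on $H$ with the following properties:
\begin{enumerate}
\item $(\beta_t\ot\id)(W)=W(1\ot d_t)$;
\item $d_t^*Md_t=M$, and $(\rho\circ\beta_t)*\omega=\rho*\omega(d_t^*\cdot d_t)$ for all $\rho,\omega\in M_*$;
\item if the generator of $(d_t)$ is bounded, then $\beta_t=\id$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sigma-tau}, $\Delta\beta_t=(\id\ot\beta_t)\Delta$. The unitary $Y=W^*(\beta_t\ot\id)(W)$ satisfies therefore $(\Delta\ot\id)(Y)=Y_{23}$, so that $Y=1\ot d_t$. This is (1); the group law and continuity follow from it.

Applying $\beta_t$ to the first leg of $W_{12}W_{13}=W_{23}W_{12}W_{23}^*$, we obtain
\begin{equation}\label{grouplike}
W(d_t\ot1)W^*=d_t\ot d_t.
\end{equation}
Equivalently, $(d_t^*\ot1)W(d_t\ot1)=(1\ot d_t)W$. Hence $\beta_t'(x)=d_t^*xd_t$ defines an automorphism of $M$. Both $\beta_t\ot\id\ot\id$ and $\id\ot\beta'_t\ot\id$ send $W_{13}W_{23}$ to $W_{13}(1\ot1\ot d_t)W_{23}$. Thus $(\beta_t\ot\id)\Delta=(\id\ot\beta'_t)\Delta$, which is (2).

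If $d_t=\exp(itX)$ with $X$ bounded, then \eqref{grouplike} gives $\|X\|=\|X\ot1+1\ot X\|=2\|X\|$. So $X=0$, and $\beta_t=\id$ by (1).
\end{proof}

\begin{lemma}\label{uniform}
If $(\rho_n)$ is escaping and $t_n\to0$, then $\|\rho_n\circ\beta_{t_n}-\rho_n\|\to0$.
\end{lemma}

\begin{proof}
The sequence $\rho_n\circ\beta_{t_n}-\rho_n$ is escaping, because $\beta_{t_n}(a)\to a$ in norm for $a\in A$. It is rough by Lemma \ref{translation}(2), because $\omega(d_{t_n}^*\cdot d_{t_n})\to\omega$ in norm for $\omega\in M_*$. By tameness it tends to zero.
\end{proof}

\begin{proposition}\label{sigma=tau}
$\sigma_t=\tau_t$ for all $t$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{translation}(3), the generator of $(d_t)$ is unbounded. There are then $t_n\to0$ and unit vectors $v_n\in H$ with
\begin{equation}\label{moved}
\|d_{t_n}v_n-v_n\|\ge1.
\end{equation}
The vectors $U_j(\xi_j\ot v_n)$ define, through $\pi_j\ot1$, countably many normal states of $M$. Choose a gauge $e$ whose support $p$ carries all of them. By Proposition \ref{stays-far}, we can pass to a subsequence of $(\pi_j,\xi_j)$ in such a way that
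$$
\Xi_n=U_n(\xi_n\ot v_n)\qquad\text{satisfies}\qquad\|(\pi_n(e)\ot1)\Xi_n\|\le n^{-2}.
$$
As $(\pi_n(p)\ot1)\Xi_n=\Xi_n$ and $p-q_n\le n^2e^2$, this implies
\begin{equation}\label{Xi}
\|\Xi_n-(\pi_n(q_n)\ot1)\Xi_n\|\le1/n.
\end{equation}

Being a continuous group, $\beta$ fixes every minimal central projection. There are thus unitaries $c_n\in B(K_n)$ with $\pi_n(\beta_{t_n}(x))=c_n\pi_n(x)c_n^*$. The sequence $\omega_{\xi_n}\circ\pi_n$ is escaping, so by Lemma \ref{uniform} we have $\|\omega_{c_n^*\xi_n}-\omega_{\xi_n}\|\to0$, the norm being that of $B(K_n)_*$. After multiplying $c_n$ by suitable scalars of modulus one,
\begin{equation}\label{c-xi}
\|c_n^*\xi_n-\xi_n\|\to0.
\end{equation}

Now let $\xi_n'$ be arbitrary vectors in the unit balls of $\pi_n(q_n)K_n$. By \eqref{aq} and Corollary \ref{pure}, the sequence $\omega_{\xi_n',\xi_n}\circ\pi_n$ is escaping. Lemma \ref{uniform} and \eqref{c-xi} give
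$$
\|c_n^*\xi_n'-\xi_n'\|=\|\omega_{c_n^*\xi_n',\,\xi_n}-\omega_{\xi_n',\,\xi_n}\|
\le\|\omega_{c_n^*\xi_n',\,c_n^*\xi_n}-\omega_{\xi_n',\,\xi_n}\|+\|c_n^*\xi_n-\xi_n\|\to0.
$$
Since the $\xi'_n$ are arbitrary, $\|(c_n-1)\pi_n(q_n)\|\to0$. Together with \eqref{Xi}, this shows that $\|(c_n\ot1)\Xi_n-\Xi_n\|\to0$.

By Lemma \ref{translation}(1), $U_n(1\ot d_{t_n})=(c_n\ot1)U_n(c_n^*\ot1)$. Therefore
\begin{align*}
\|d_{t_n}v_n-v_n\|&=\|(c_n\ot1)U_n(c_n^*\xi_n\ot v_n)-\Xi_n\|\\
&\le\|c_n^*\xi_n-\xi_n\|+\|(c_n\ot1)\Xi_n-\Xi_n\|\to0,
\end{align*}
which contradicts \eqref{moved}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Identify $zM$ with $B(K_1)$. By Corollary \ref{dominated}, the restrictions of $\phi$ and $\psi$ to $zM$ have injective trace class densities $h$ and $h'$. By Proposition \ref{sigma=tau}, the modular group of $\psi$ is $R\tau_{-t}R=\tau_{-t}=\sigma_{-t}$. Hence $h'$ is a positive multiple of $h^{-1}$. As both $h$ and $h'$ are compact, $K_1$ is finite-dimensional.

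It is known that a finite-dimensional summand of $M$ makes $\G$ discrete (see \cite{dkss}); here is the argument. Write $U_1$ as a matrix with entries $u_{ik}=(\omega_{ik}\ot\id)(W)$, where $\omega_{ik}$ are the coefficients of $\pi_1$. All norms on $zM$ are equivalent, so $|\omega_{ik}(x^*)|\le C\|\Lambda(zx)\|\le C\|\Lambda(x)\|$ for $x\in\mathfrak N_\phi$. Thus $u_{ik}\in\mathfrak N_{\widehat\phi}$, and
$$
\widehat\phi(1)=\sum_i\widehat\phi(u_{i1}^*u_{i1})<\infty.
$$
The dual of $\G$ is compact, so $\G$ is discrete.
\end{proof}

\section{Uniformly continuous multipliers}\label{sec-main}

\begin{theorem}\label{main}
For a locally compact quantum group $\G$, the following are equivalent:
\begin{enumerate}
\item $\G$ is compact or discrete;
\item $\LUC(\G)=\mathcal M(C_0(\G))$;
\item $\mathcal M(C_0(\G))/\LUC(\G)$ contains no isometric copy of $\ell^\infty/c_0$.
\end{enumerate}
The same holds with $\RUC(\G)$ in place of $\LUC(\G)$.
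\end{theorem}

\begin{proof}
Since $R$ is an isometry of $\MA$ which exchanges the two spaces, it is enough to treat $\RUC(\G)$. If $\G$ is compact, then $\MA=A\subset\RUC(\G)$. If $\G$ is discrete, its counit is normal, so $\RUC(\G)=M$. Thus (1) implies (2), and (2) clearly implies (3). If (3) holds, then $\G$ is tame by Proposition \ref{hump}, and (1) follows from Theorem \ref{tame}.
\end{proof}

\begin{corollary}\label{Linfty}
$\LUC(\G)=L^\infty(\G)$ if and only if $\G$ is discrete.
\end{corollary}

\begin{proof}
We have just seen that the equality holds for discrete $\G$. Conversely, it implies $\LUC(\G)=\MA=M$. By Theorem \ref{main}, it remains to show that a compact $\G$ with $A=M$ is finite.

Suppose it is not. Take a countably infinite set of irreducible representations of $\G$, closed under conjugation and under passing to components of tensor products. The closed span $B$ of their coefficients is a separable, infinite-dimensional, $\sigma$-invariant $C^*$-algebra. The $\phi$-preserving conditional expectation $E:M\to B''$ annihilates the coefficients of all other irreducible representations. Hence $B''=E(M)=E(A)=B$. But a norm separable von Neumann algebra is finite-dimensional.
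\end{proof}

\section{Examples}

\begin{example}
Let $G$ be a locally compact group. For $\G=G$, Theorem \ref{main} contains the theorem of Kister. For $\G=\widehat G$, the space $\LUC(\G)$ is Granirer's $UCB(\widehat G)$, the norm closure of the compactly supported operators in $VN(G)$. We obtain that every multiplier of $C_r^*(G)$ is a norm limit of compactly supported operators exactly when $G$ is compact or discrete. Corollary \ref{Linfty} becomes the known fact that $UCB(\widehat G)=VN(G)$ only for compact $G$ \cite{granirer}.
\end{example}

\begin{example}
The quantum Lorentz group, the quantum groups $E(2)$ and $az+b$, and the non-semi-regular quantum groups of \cite{bsv} are neither compact nor discrete. For each of them, and for each of their duals, $\mathcal M(C_0(\G))/\LUC(\G)$ contains $\ell^\infty/c_0$ isometrically.
\end{example}

\end{document}
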